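\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}

\newcommand{\ma}{\operatorname{MA}}
\newcommand{\zfc}{\operatorname{ZFC}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\PP}{\mathbb{P}}

\title{What if the isometries are added together with the metric?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kostana showed that Martin's Axiom is consistent with the existence of an
uncountable separable rational metric space in which every uncountable partial
injection preserves distances on an uncountable set. We give a short proof that
needs no special iteration. One forcing with finite conditions adds the metric
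and splits each ground model injection into countably many isometries. The
injections of every further c.c.c.\ extension then split as well, so Martin's
Axiom can be forced in the ordinary way. The same argument gives the
corresponding theorem of Avraham and Shelah on linear orders.
\end{abstract}

\section{Introduction}

\subsection{History and Motivation}

By a theorem of Baumgartner \cite{baum}, all $\omega_1$-dense sets of reals can
be order isomorphic. Avraham and Shelah \cite{as} showed that
$\ma+2^\omega=\omega_2$ does not imply this. In one of their models there is an
uncountable set of reals on which every uncountable partial injection has an
uncountable increasing restriction. Kostana, in his work on uncountable
analogues of Fra\"iss\'e limits, found a metric counterpart.

\begin{thm*}[Kostana, Cor.~3.13 in \cite{kostana}]
If $\zfc$ is consistent, then so is $\zfc+\ma+2^\omega=\omega_2$ together with
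the following statement. Some uncountable, separable, and even hereditarily
separably saturated rational metric space $X$ has the property that every
uncountable injection $f\subseteq X\times X$ restricts to an isometry on an
uncountable set.
\end{thm*}

The proof in \cite{kostana} follows the method of \cite{as,ars}. A generic
metric space is shown to have a property of finite tuples called rectangularity.
A chain condition is designed to protect this property, and is shown to survive
finite support iterations. Martin's Axiom for the posets with this chain
condition is then shown to imply full $\ma$. Finally, $\ma$ is applied to a
poset of finite isometries. We replace these steps with one $\Delta$-system
argument and a covering lemma, and obtain a stronger conclusion.

\begin{thm*}
Let $\kappa$ be an uncountable cardinal with $2^\kappa=\kappa^+$. In some
c.c.c.\ extension, $\ma+2^\omega=\kappa^+$ holds, and there is a hereditarily
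separably saturated rational metric space $X$ of size $\kappa$ such that every
injection $f\subseteq X\times X$ is a union of countably many isometries.
\end{thm*}

The idea is that c.c.c.\ forcing creates no essentially new injections: each is
covered by countably many old ones. So it is enough to deal with the injections
of the ground model. These are known before the metric is, and we can force the
metric to suit all of them at once.

Sections 2 and 3 contain the whole proof. Section 4, which is not needed for it,
recovers rectangularity and treats graphs and linear orders.

\subsection{Sources of the Ideas}

Adding the metric by finite conditions, and the amalgam \eqref{amalgam} below,
come from \cite{kostana}; the amalgam is that of Lemma~3.2 there, written as one
formula. Forcing a countable partition into homogeneous pieces is a standard
device, see \cite{ars} and Section~5 of \cite{kostana}. Kubi\'s and Vejnar
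\cite{kv} use finite conditions to add an uncountable set of reals together with
countably many Lipschitz functions on it. Lemma~\ref{cover} is a two-sided form
of the usual covering property of c.c.c.\ forcing \cite[VII.5.5]{kunen}, and we
regard it as folklore. A principle about injections that is immune to c.c.c.\
forcing is central to the work of Moore and Todor\v{c}evi\'c \cite{mt} on
Baumgartner's problem for $\omega_2$. The plan of preparing a model and then
forcing $\ma$ as usual also has precedents, for example \cite{gt}. Our
contribution is the forcing of Definition~\ref{forcing}, and the observation
that together with Lemma~\ref{cover} it makes a preservation theorem unnecessary.

\section{Preliminaries}

Functions are identified with their graphs. An \emph{injection on $X$} is a
one-to-one function $f\subseteq X\times X$, possibly partial. If $d$ is a metric
on $X$, such an $f$ is an \emph{isometry} when $d(x,y)=d(x',y')$ for all
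$(x,x'),(y,y')\in f$. A metric is \emph{rational} if all its values are rational.

\begin{defin}
Let $(X,d)$ be a rational metric space. A \emph{type} is a function $k$ from a
nonempty finite set $E\subseteq X$ to the positive rationals such that
\[
|k(x)-k(y)|\le d(x,y)\le k(x)+k(y)\qquad(x,y\in E).
\]
A point $z$ \emph{realizes} $k$ if $d(z,x)=k(x)$ for all $x\in E$. A set
$D\subseteq X$ is \emph{saturating} if every type is realized in $D$. The space
is \emph{hereditarily separably saturated} (HSS) if, for each countable
$C\subseteq X$, the subspace $X\setminus C$ has a countable saturating subset.
\end{defin}

Types are just the rational one-point extensions of finite subspaces, so this
agrees with the definition in \cite{kostana}. Types with a one-point domain show
that saturating sets are dense. Hence HSS spaces are separable.

A type $k$ with domain $E$ in a finite rational metric space $(A,d)$ can be
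realized by adding any prescribed point $z\notin A$. Following Kat\v{e}tov
\cite{katetov}, put
\begin{equation}\label{katetov}
d(z,a)=\min_{x\in E}\,\bigl(k(x)+d(x,a)\bigr)\qquad(a\in A).
\end{equation}
This function of $a$ is positive, rational and $1$-Lipschitz, and it extends
$k$. If the minima for $a$ and $b$ are attained at $x$ and $y$, then
$d(z,a)+d(z,b)\ge d(a,x)+d(x,y)+d(y,b)\ge d(a,b)$. So we get a metric.

We use the $\Delta$-system Lemma and the basic facts on c.c.c.\ forcing from
\cite{kunen}: it preserves cardinals, and a two-step iteration of c.c.c.\
forcings is c.c.c. The only other result we need is the consistency of $\ma$.

\begin{thm}[Solovay--Tennenbaum \cite{st}; see {\cite[VIII.6.3]{kunen}}]\label{ST}
If $\lambda$ is regular and uncountable and $2^{<\lambda}=\lambda$, then some
c.c.c.\ poset forces $\ma+2^\omega=\lambda$.
\end{thm}

From now on $V$ is the ground model and $\kappa$ is an uncountable cardinal.

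\begin{lem}\label{cover}
In a c.c.c.\ extension of $V$, every injection $f$ on $\kappa$ is contained in a
union of countably many injections that belong to $V$.
\end{lem}

\begin{proof}
Take a name $\dot f$ for $f$ that is forced to be an injection on $\kappa$. In
$V$, let
\[
S=\{(x,y)\in\kappa\times\kappa \mid \text{some condition forces }(x,y)\in\dot f\}.
\]
Then $f\subseteq S$. If two distinct pairs in $S$ share a coordinate, the
conditions witnessing them are incompatible. By the c.c.c., all rows and all
columns of $S$ are countable. Still in $V$, choose $u,v\colon S\to\omega$ with
$u$ one-to-one on each row and $v$ one-to-one on each column. For $m,n<\omega$,
the set $\{s\in S\mid u(s)=m,\ v(s)=n\}$ meets every row and every column at most
once, so it is an injection. These sets cover $S$.
\end{proof}

\section{Adding the Metric and the Isometries}

\subsection{The Forcing}

Working in $V$, let $I$ be the set of all pairs $(f,n)$, where $f$ is an
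injection on $\kappa$ and $n<\omega$. The coordinate $(f,n)$ will hold the
$n$-th piece of $f$.

\begin{defin}\label{forcing}
A condition in $\PP$ is a triple $p=(A_p,d_p,g_p)$ such that
\begin{itemize}
\item $A_p$ is a finite subset of $\kappa$, and $d_p$ is a rational metric on $A_p$;
\item $g_p$ assigns to each $i=(f,n)\in I$ a set
$g_p(i)\subseteq f\cap(A_p\times A_p)$ that is an isometry with respect to $d_p$;
\item the set $\supp p=\{i\in I\mid g_p(i)\neq\emptyset\}$ is finite.
\end{itemize}
We put $q\le p$ if $A_q\supseteq A_p$, $d_q\supseteq d_p$, and
$g_q(i)\supseteq g_p(i)$ for all $i\in I$.
\end{defin}

Note that $|\PP|=|I|=2^\kappa$.

\begin{prop}\label{ccc}
$\PP$ is c.c.c.
\end{prop}

\begin{proof}
Consider an uncountable set of conditions. After shrinking it, the sets $A_p$
form a $\Delta$-system with root $R$, and the sets $\supp p$ form a
$\Delta$-system with root $J$. As $R$ and $J$ are finite and distances are
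rational, the finite structures
\[
\bigl(A_p,\ d_p,\ (a)_{a\in R},\ (g_p(i))_{i\in J}\bigr)
\]
fall into countably many isomorphism types. So our set contains $p\ne q$ for
which there is an isometry $h$ of $A_q$ onto $A_p$ that fixes
$R=A_p\cap A_q$ pointwise and carries $g_q(i)$ onto $g_p(i)$ for each $i\in J$.

Let $A=A_p\cup A_q$, and let $\pi\colon A\to A_p$ be the identity on $A_p$ and
$h$ on $A_q$. Fix a rational $\varepsilon>0$ below all nonzero values of $d_p$.
Put $d(x,x)=0$ and
\begin{equation}\label{amalgam}
d(x,y)=\max\{d_p(\pi x,\pi y),\ \varepsilon\}\qquad\text{for distinct }x,y\in A.
\end{equation}
This is the maximum of a pseudometric and a discrete metric, so it is a metric,
and it is rational. It extends $d_p$ and $d_q$, because $\pi$ preserves
distances on each of $A_p$ and $A_q$.

Let $g(i)=g_p(i)\cup g_q(i)$. Then $(A,d,g)$ is a common extension of $p$ and
$q$, provided that each $g(i)$ is an isometry. For $i\notin J$ this is clear,
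since one of $g_p(i)$, $g_q(i)$ is empty. Suppose that $i=(f,n)\in J$, and take
distinct pairs $(x,x'),(y,y')\in g(i)$. Both lie in the injection $f$, so
$x\ne y$ and $x'\ne y'$. The pairs $(\pi x,\pi x')$ and $(\pi y,\pi y')$ lie in
$g_p(i)$, so $d_p(\pi x,\pi y)=d_p(\pi x',\pi y')$. Now \eqref{amalgam} gives
$d(x,y)=d(x',y')$.
\end{proof}

Let $G\subseteq\PP$ be generic over $V$, and put
\[
d=\bigcup_{p\in G}d_p,\qquad g_{f,n}=\bigcup_{p\in G}g_p(f,n).
\]

\begin{prop}\label{generic}
The function $d$ is a rational metric on $\kappa$, and the following hold.
\begin{enumerate}
\item Every injection $f\in V$ on $\kappa$ is the union of the sets $g_{f,n}$,
$n<\omega$, and these are isometries.
\item Every infinite set $D\subseteq\kappa$ from $V$ is saturating.
\end{enumerate}
\end{prop}

\begin{proof}
A condition $p$ is strengthened by any extension of $(A_p,d_p)$ to a finite
rational metric space inside $\kappa$, with $g_p$ left unchanged. Any new point
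can be added in this way, at one large distance from all old points. By
genericity, $d$ is defined on all of $\kappa\times\kappa$. Since $G$ is a
filter, $d$ is a rational metric and each $g_{f,n}\subseteq f$ is an isometry.

For 1, let $(x,y)\in f$. Given $p$, add $x$ and $y$ to $A_p$ if necessary, choose
$n$ with $(f,n)\notin\supp p$, and put $\{(x,y)\}$ at the coordinate $(f,n)$. This
is an extension of $p$. By genericity, $(x,y)$ belongs to some $g_{f,n}$.

For 2, let $k$ be a type in $(\kappa,d)$. It is a finite object, so $k\in V$.
Take $p\in G$ such that $A_p$ contains the domain of $k$. Any $q\le p$ can be
extended by \eqref{katetov} so that some $z\in D\setminus A_q$ realizes $k$. By
genericity, $k$ is realized in $D$.
\end{proof}

\subsection{Further Extensions}

\begin{thm}\label{indestructible}
In every c.c.c.\ extension $W$ of $V[G]$, the space $(\kappa,d)$ is HSS, and each
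injection on $\kappa$ is a union of countably many isometries.
\end{thm}

\begin{proof}
By Proposition~\ref{ccc}, $W$ is a c.c.c.\ extension of $V$. By
Lemma~\ref{cover}, an injection $f\in W$ on $\kappa$ is covered by injections
$f_m\in V$, $m<\omega$. By Proposition~\ref{generic}, $f$ is the union of the
isometries $f\cap g_{f_m,n}$, for $m,n<\omega$.

The intervals $[\omega\cdot\alpha,\ \omega\cdot\alpha+\omega)$, $\alpha<\omega_1$,
are pairwise disjoint countable subsets of $\kappa$. They are saturating by
Proposition~\ref{generic}, and remain so in $W$, which has no new types. Every
countable $C\subseteq\kappa$ in $W$ misses one of them, and that one is a
countable saturating subset of $\kappa\setminus C$.
\end{proof}

\begin{thm}\label{main}
If $2^\kappa=\kappa^+$, then some c.c.c.\ extension satisfies
$\ma+2^\omega=\kappa^+$ and contains an HSS rational metric space of size
$\kappa$ on which every injection is a union of countably many isometries.
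\end{thm}

\begin{proof}
Since $\PP$ is c.c.c.\ and has size $2^\kappa$, there are at most
$(|\PP|^\omega)^\kappa=\kappa^+$ nice names for subsets of $\kappa$. Thus
$2^\kappa=\kappa^+$ holds in $V[G]$. Apply Theorem~\ref{ST} in $V[G]$ with
$\lambda=\kappa^+$, and then Theorem~\ref{indestructible}.
\end{proof}

\begin{cor}[Kostana]
It is relatively consistent that $\ma+2^\omega=\omega_2$ holds and there is a
separable, HSS rational metric space of size $\omega_1$ on which every
uncountable injection has an uncountable isometric restriction.
\end{cor}

\begin{proof}
Apply Theorem~\ref{main} over $L$ with $\kappa=\omega_1$. If an uncountable
injection is a countable union of isometries, one of them is uncountable.
\end{proof}

\section{More from the Same Forcing}

\subsection{Rectangularity}

In \cite{kostana}, tuples $(x_1,\dots,x_n)$ and $(y_1,\dots,y_n)$ are called
\emph{alike} if, for all $i$ and $j$,
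\begin{itemize}
\item[A1] $d(x_i,y_i)=d(x_j,y_j)$;
\item[A2] $d(x_i,x_j)=d(y_i,y_j)$;
\item[A3] $d(x_i,y_j)=d(x_i,x_j)$ whenever $x_i\ne x_j$.
\end{itemize}
An uncountable space is \emph{rectangular} if every uncountable family of
pairwise disjoint $n$-tuples has two distinct members that are alike. The
classification results of \cite{kostana} assume this property. The next
proposition shows that our space has it.

\begin{prop}
Let $X$ be a rational metric space with a countable saturating subset $D$, and
suppose that every injection on $X$ is a countable union of isometries. Then
each family $\mathcal F$ of pairwise disjoint $n$-tuples from $X$ is a countable
union of families of pairwise alike tuples.
\end{prop}

\begin{proof}
Given $x\ne y$ with $d(x,y)=r$, choose $u,v\in D$ with
\[
d(u,x)=d(u,y)=r/2,\qquad d(v,x)=r,\qquad d(v,y)=2r.
\]
If $y'$ has the same distances to $u$ and $v$ as $y$ has, then $d(x,y')=r$, since
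\[
r=d(v,y')-d(v,x)\le d(x,y')\le d(x,u)+d(u,y')=r.
\]
For $\bar x\in\mathcal F$, let $D_{\bar x}\subseteq D$ be a finite set containing
such $u,v$ for every ordered pair of distinct entries of $\bar x$.

For each $i\le n$, the set $\{(x_1,x_i)\mid\bar x\in\mathcal F\}$ is an injection,
because the tuples are disjoint. Partition it into isometries $h_{i,m}$,
$m<\omega$. Colour $\bar x\in\mathcal F$ by the following data: for each $i$, the
number $m$ with $(x_1,x_i)\in h_{i,m}$; the distances $d(x_i,x_j)$; and the set
$D_{\bar x}$ with the distances from its points to each $x_i$. There are
countably many colours. For two tuples of the same colour, these three items
give A1, A2 and A3, respectively.
\end{proof}

\subsection{Graphs and Linear Orders}

Call an injection on a graph or a linear order a \emph{partial isomorphism} if
it is an isomorphism between its domain and its range.

\begin{thm}
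It is relatively consistent with $\ma+2^\omega=\omega_2$ that there is a
structure of size $\omega_1$, on which every injection is a countable union of
partial isomorphisms, of either of the following kinds:
\begin{enumerate}
\item a graph with a countable set $D$ such that, for all disjoint finite sets of
vertices $A$ and $B$, some vertex of $D\setminus(A\cup B)$ is adjacent to all of
$A$ and to none of $B$;
\item a separable $\omega_1$-dense linear order.
\end{enumerate}
\end{thm}

\begin{proof}
Repeat Section 3 with $\kappa=\omega_1$, using finite graphs or finite linear
orders, and partial isomorphisms. A one-point extension of a substructure of
such a structure extends to the whole structure, and this takes the place of
\eqref{katetov}. So every infinite ground model subset of $\omega_1$ realizes all
one-point extensions of finite substructures. Taking $D=\omega$, and using
$\omega_1$ disjoint such sets for $\omega_1$-density, we get the properties in 1
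and 2. It remains to replace \eqref{amalgam}. We keep the notation of
Proposition~\ref{ccc}, and take distinct $(x,x'),(y,y')\in g(i)$ with $i\in J$.

For graphs, join two points of $A$ exactly when their images under $\pi$ are
joined in $p$. Since $(\pi x,\pi x')$ and $(\pi y,\pi y')$ lie in $g_p(i)$, the
points $x,y$ are joined if and only if $x',y'$ are.

For linear orders, compare points of $A$ by their images under $\pi$. If two
points have the same image, put the one from $A_p$ first. Suppose $x<y$. If
$\pi x<\pi y$, then $\pi x'<\pi y'$, so $x'<y'$. Otherwise $\pi x=\pi y$, with
$x\in A_p\setminus R$. Then $(x,x')\in g_p(i)$, so $x'\in A_p$. As $x'\ne y'$ and
$\pi x'=\pi y'$, we again have $x'<y'$.
\end{proof}

Part 1 implies the graph version of Kostana's theorem, also proved in
\cite{kostana}. Part 2 implies the result of \cite{as} quoted in the
Introduction. The order there is not isomorphic to its reverse, since an
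uncountable decreasing function is not a countable union of increasing ones.

\section{Conclusions}

Martin's Axiom was never applied in the proof. The space has its property
already after forcing with $\PP$, and no c.c.c.\ forcing can destroy it. Kostana's
theorem is the instance of Theorem~\ref{indestructible} in which the second
forcing is the one of Solovay and Tennenbaum.

\end{document}
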